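\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\hole}{\square}
\newcommand{\inn}{{\bullet}}
\newcommand{\leaf}{{\circ}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\ar}{ar}

\title{Batch and stream: A subexponential algorithm for rotation distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rotation is the basic operation for restructuring a binary search tree. The rotation distance between two binary trees is the least number of rotations that turns one into the other. Equivalently, it is the flip distance between two triangulations of a convex polygon. Computing it is NP-hard, and the best running time known in terms of the distance $k$ has been $O^*(3.82^k)$. We give a deterministic algorithm that finds a shortest rotation sequence between two $n$-node trees in time $O(n)+2^{O(k/\sqrt{\log k})}$ and polynomial space. We reorder the rotations into a few batches, each confined to a small connected part of the tree, and show that one pass with little memory can check that the batches fit together. This reduces the problem to constraint satisfaction instances of linear size, which the algorithms behind the recent refutation of the Exponential Time Hypothesis can solve. The method works for every fixed set of order-preserving tree rewriting rules. It also computes word length in Thompson's group $F$ in subexponential time, for every finite generating set.
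\end{abstract}

\section{Introduction}

A \emph{rotation} in a binary tree replaces a subtree of the form $((A,B),C)$ by $(A,(B,C))$, or the reverse. It changes the shape of the tree and keeps the leaves in order, which is why balanced and self-adjusting search trees are built on it. Any two binary trees with $n$ internal nodes are connected by rotations, and the least number needed is their \emph{rotation distance}. Binary trees are dual to triangulations of a convex $(n+2)$-gon, and a rotation corresponds to flipping a diagonal. So the same quantity is also called the \emph{convex flip distance}. It is the shortest path metric on the graph of the associahedron.

The distance was introduced in 1982 by Culik and Wood \cite{CW82}, who showed that it is at most $2n-2$. Its maximum is $2n-6$ for $n\geq 11$ \cite{STT88,Pournin14}. The complexity of computing it was open until 2026, when Dorfer proved NP-hardness \cite{Dorfer26}. Breadth-first search takes time $O^*(4^n)$, where $O^*$ hides polynomial factors, and most work on exact algorithms has used the distance $k$ as a parameter. Cleary and St.~John \cite{CS09} found a kernel of size $5k$ in 2009, and Lucas \cite{Lucas10} reduced this to $2k$. Kanj, Sedgwick and Xia \cite{KSX17} gave an $O^*(c^k)$ algorithm with $c\leq 2\cdot 14^{11}$ that also handles triangulations of arbitrary point sets. Feng et al.\ \cite{FLMW21} improved this to $O^*(32^k)$; see \cite{Flip26} for more recent work on flip distance. For rotation distance itself, the best bound we know of is $O^*(3.82^k)$, due to Li and Xia \cite{LX25}. These results leave open whether the problem can be solved in time $2^{o(k)}n^{O(1)}$, or even $2^{o(n)}$.

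In October 2026 it was shown that 3-SAT with $m$ clauses can be solved in time $2^{O(m/\sqrt{\log m})}$, which refutes the Exponential Time Hypothesis \cite{Anthropic26,OpenAI26}. Subexponential algorithms for a number of other problems have followed \cite{Gaspers26,KKN26,KPSXZ26,Ordering26}. Strassle and Subercaseaux \cite{SS26} showed that $t$ steps of a nondeterministic multitape Turing machine can be simulated in time $2^{O(t/\sqrt{\log t})}$. These tools do not apply directly to rotation distance. Which nodes are adjacent depends on the earlier rotations, so a straightforward encoding spends $\Theta(\log n)$ bits on pointers at each of $\Theta(n)$ steps. This loses more than the factor $\sqrt{\log n}$ that is gained. A Turing machine has a similar difficulty: in the preorder word of a tree, one rotation moves a symbol across an entire subtree.

\runin{Our Contribution.} We compute the rotation distance $k$, and a shortest rotation sequence, deterministically in time
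\[
O(n)+2^{O(k/\sqrt{\log k})}
\]
and polynomial space (Theorem~\ref{thm:rotation}). In particular the running time is $2^{O(n/\sqrt{\log n})}$. To our knowledge this is the first subexponential algorithm for the problem, in either parameter.

The proof has two ingredients. First, any sequence of $O(n)$ rotations can be reordered into $O(n^{1/3})$ \emph{batches}, each of which rebuilds one connected part of the tree with $O(n^{2/3})$ nodes. A connected part can be described without pointers, using a constant number of bits per node. Second, each batch can be carried out in a single left-to-right pass over the preorder word of the tree. All these passes can run together as a pipeline with only $O(n^{1/3}\log n)$ bits of memory, so we can afford to guess the memory contents at $O(n^{1/3})$ checkpoints. What remains is a constraint satisfaction problem with one constraint for each batch and one for each stretch between checkpoints. It has $O(n)$ Boolean variables, each in at most two constraints, and we solve it with the algorithms of \cite{Anthropic26,OpenAI26} as a black box.

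Several ideas in the proof have precedents. Reordering independent flips is central to \cite{KSX17,LX25}. We describe the rotations inside a batch by the encoding of Sleator, Tarjan and Thurston \cite{STT92}. Cutting a computation into blocks goes back to Hopcroft, Paul and Valiant \cite{HPV77}. Guessing how the blocks interact, and then writing one constraint per block, is the approach of \cite{SS26}.

We use only the facts that a rotation is local and that it keeps the subtrees below it in order. We therefore prove the result for every fixed set of rewriting rules of this kind (Theorem~\ref{thm:general}). As a second application we compute the word length $k$ of an element of Thompson's group $F$, over any fixed finite generating set, in time $2^{O(k/\sqrt{\log k})}$ (Theorem~\ref{thm:thompson}).

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:existing} presents the two known tools that we need. Section~\ref{sec:main} develops the general algorithm. Sections~\ref{sec:rotation} and~\ref{sec:thompson} apply it to rotation distance and to Thompson's group, and Section~\ref{sec:future} lists open questions.

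\section{Preliminaries}\label{sec:prelim}

We write $\log x$ for $\log_2\max\{x,2\}$. Linear time bounds refer to the word RAM.

\runin{Trees and patterns.} Let $\Sigma$ be a finite alphabet in which each symbol $f$ has an \emph{arity} $\ar(f)\in\{0,\dots,\Delta\}$. A \emph{tree} is a finite rooted ordered tree with node labels from $\Sigma$, in which a node labelled $f$ has $\ar(f)$ children. A \emph{pattern} is defined in the same way, except that nodes other than the root may also carry an extra symbol $\hole$ of arity $0$. Such nodes are \emph{holes}. Every tree is a pattern. The \emph{size} $|P|$ of a pattern is the number of its nodes that are not holes. If $P$ has $r$ holes, then $P[S_1,\dots,S_r]$ is the result of substituting $S_1,\dots,S_r$ for them from left to right.

The \emph{word} $w(P)$ lists the labels of $P$ in preorder. It determines $P$ and has length at most $\Delta|P|+1$. We often specify a pattern by its word. The \emph{offset} of a node is the number of nodes before it in preorder. The word of the subtree at a node $x$ is a factor of $w(P)$, and its end can be found with one counter: start at $x$ with $h=1$, add $\ar(f)-1$ to $h$ for each symbol $f$ read, and stop as soon as $h=0$. In particular, the word of a tree is never a proper prefix of the word of another tree.

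\runin{Regions and patches.} A \emph{region} of a pattern is a non-empty connected set $U$ of nodes that contains no hole. Its \emph{shape} is the pattern consisting of $U$, together with a hole in place of each node outside $U$ whose parent is in $U$. So if $U$ has shape $P$, then the subtree at the top node of $U$ has the form $P[S_1,\dots,S_r]$.

A \emph{patch} is a pair $(P,Q)$ of patterns with the same number of holes. To \emph{apply} it to a region $U$ of shape $P$ is to replace the subtree $P[S_1,\dots,S_r]$ by $Q[S_1,\dots,S_r]$. This deletes the nodes of $U$ and creates a region of shape $Q$. All other nodes keep their identity. We say that the patch is applied \emph{at offset $o$} if the top node of $U$ has offset $o$. The patch is \emph{undone} by applying $(Q,P)$ to the created region.

\begin{observation}\label{obs:local}
Let $U$ and $V$ be regions, and apply a patch to $V$, creating the region $V'$.
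\begin{enumerate}
\item[(a)] If $U\cap V=\emptyset$, then $U$ remains a region of the same shape, and the patch commutes with any patch applied to $U$.
\item[(b)] If $V\subseteq U$, then $(U\setminus V)\cup V'$ is a region. Its shape $Q$ arises from the shape $P$ of $U$ by applying the same patch to $V$. Applying $(P,Q)$ to $U$ has the same effect as applying the given patch to $V$.
\end{enumerate}
\end{observation}
\begin{proof}
Contract $U$ to one node labelled by its shape, keeping the subtrees that hang from $U$ in their order. A patch applied to $U$, or to a region inside $U$, keeps each of these subtrees and their order. So it changes only the label of the contracted node. This gives (b). For (a), contract both $U$ and $V$. The two patches then change the labels of two different nodes.
\end{proof}

\runin{Derivations.} Fix a non-empty finite set $\RR$ of patches, called \emph{rules}, and let $c$ be the largest size of a pattern in a rule. Hidden constants may depend on $\Sigma$ and $\RR$. A \emph{step} is an application of a rule, and a \emph{derivation} is a sequence of steps. We write $d(P,Q)$ for the least length of a derivation from $P$ to $Q$, or $\infty$ if there is none. By Observation~\ref{obs:local}(b), any application of a patch $(P,Q)$ can be carried out in $d(P,Q)$ steps.

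Binary trees are the trees over $\{\inn,\leaf\}$, where $\ar(\inn)=2$ and $\ar(\leaf)=0$. Rotation distance is the function $d$ for the two rules
\[
(\inn\inn\hole\hole\hole,\ \inn\hole\inn\hole\hole)\qquad\text{and}\qquad(\inn\hole\inn\hole\hole,\ \inn\inn\hole\hole\hole).
\]

\section{Existing tools}\label{sec:existing}

\subsection{The subexponential algorithm for sparse constraint satisfaction}

An instance of the Boolean \emph{constraint satisfaction problem} (CSP) consists of Boolean variables and constraints. Each constraint is a predicate on a subset of the variables, called its \emph{scope}. The question is whether some assignment satisfies all constraints. The next theorem follows from the preprints \cite{Anthropic26} and \cite[Theorem D.1]{OpenAI26}. We use the formulation of Koana, Kumabe and Nederlof \cite[Section 2.2 and Appendix A]{KKN26}. Gaspers \cite[Theorem 27]{Gaspers26} proves a more general version.

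\begin{theorem}[\cite{Anthropic26,OpenAI26,KKN26}]\label{thm:csp}
Consider CSP instances with $\nu\geq2$ Boolean variables in which every scope has size at most $\nu^{9/10}$, the sizes of the scopes sum to $O(\nu)$, and every constraint can be evaluated in time $\nu^{O(1)}$. Satisfiability of such instances can be decided deterministically in time $2^{O(\nu/\sqrt{\log\nu})}$ and space $\nu^{O(1)}$.
\end{theorem}

A satisfying assignment can be found within the same bounds, by fixing the variables one at a time with unary constraints.

\subsection{Sleator et al.'s encoding of derivations \cite{STT92}}

Listing the offset of each step of a derivation takes a logarithmic number of bits per step. Sleator, Tarjan and Thurston showed that a constant number suffices if independent steps may be reordered. We include their argument in the form that we need.

\begin{lemma}\label{lem:encoding}
There are an integer constant $\kappa$ and a polynomial-time \emph{decoder} with the following properties. Given a pattern $P$ and a bit string, the decoder either fails or outputs a derivation starting at $P$. If there is a derivation of length $m$ from $P$ to $Q$, then there is a string $z$ of at most $\kappa(|P|+m)$ bits such that, on $P$ and any string with prefix $z$, the decoder outputs a derivation of length $m$ from $P$ to $Q$.
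\end{lemma}
\begin{proof}
Give a \emph{tag} to every node other than a hole that exists at some time in the derivation. If the node is never deleted, its tag says so. Otherwise the tag records the rule of the step that deletes it, and its position in the first pattern of that rule. Each tag takes a fixed positive number of bits, and there are at most $|P|+cm$ tags. Call a region \emph{ready} if, for some rule $\rho$, its shape is the first pattern of $\rho$ and each of its nodes is tagged with $\rho$ and with its position in this shape.

The decoder first reads tags for the nodes of $P$ in preorder. While there is a ready region, it takes the one whose top node has the least offset, applies the indicated rule, and reads tags for the created nodes in preorder. It fails if it needs a tag and cannot read one. Every step consumes a tag, so the decoder runs in polynomial time.

Let $z$ supply the correct tags in the order in which they are requested. We show that the steps not yet performed can always be ordered to form a derivation from the current pattern to $Q$ with the same tags. If this derivation is empty, then no region is ready. Otherwise the region of its first step is ready, so the decoder selects some ready region $V$. Consider the first remaining step that deletes a node $x\in V$. Until that step, $V$ remains a region of the same shape. The step uses the rule in the tag of $x$, with $x$ in the position given by the tag. A region is determined by its shape, one of its nodes, and the position of that node in the shape. Hence the step deletes exactly $V$. All earlier steps avoid $V$, so by Observation~\ref{obs:local}(a) this step can be moved to the front. Thus the decoder performs all $m$ steps and stops at $Q$.
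\end{proof}

\section{Batch and stream}\label{sec:main}

In this section we are given trees $T,T'$ and an integer $k\geq 0$, and we decide whether $d(T,T')\leq k$. Section~\ref{sec:batch} replaces a derivation by a short list of patches. Section~\ref{sec:stream} checks such a list with little memory. Section~\ref{sec:csp} turns the check into CSP instances.

\subsection{Collecting steps into connected batches}\label{sec:batch}

Consecutive steps of a derivation may be far apart in the tree, so we cannot simply cut the derivation into intervals. Instead we follow the derivation and merge steps whose regions overlap. Either one of the resulting groups becomes large enough to be moved to the front as a batch, or the whole derivation falls apart into small independent groups.

Call $(P,Q)$ an \emph{$m$-patch} if $d(P,Q)\leq m$ and $|P|,|Q|\leq cm$.

\begin{lemma}\label{lem:dichotomy}
Let $s\geq1$ be an integer, and suppose that there is a derivation of length $k$ from $T$ to $T'$. Then at least one of the following holds.
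\begin{enumerate}
\item[(i)] For some integer $m$ with $s\leq m\leq cs$, an $m$-patch turns $T$ into a tree $T^*$ with $d(T^*,T')\leq k-m$.
\item[(ii)] There are pairwise disjoint regions $U_1,\dots,U_q$ of $T$, and integers $1\leq m_i<s$ with sum $k$, such that $T'$ arises from $T$ by applying an $m_i$-patch to $U_i$ for each $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=T_0,T_1,\dots,T_k=T'$ be the derivation. Call $t$ \emph{scattered} if (ii) holds with $T_t$ and $t$ in place of $T'$ and $k$. The value $0$ is scattered, with $q=0$. If $k$ is scattered we are done. Otherwise choose $t<k$ such that $t$ is scattered and $t+1$ is not. Take regions $U_i$ and integers $m_i$ that witness this for $t$, and let $U'_i$ be the region of $T_t$ created by the $i$th patch.

Suppose that step $t+1$ deletes the region $V$ and creates $V'$. Put
\[
I=\{i: U'_i\cap V\neq\emptyset\},\qquad m=1+\sum_{i\in I}m_i,\qquad W=V\cup\bigcup_{i\in I}U'_i .
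\]
The $U'_i$ are pairwise disjoint and $|V|\leq c$, so $|I|\leq c$ and $m\leq 1+c(s-1)\leq cs$. The set $W$ is a region of $T_t$, and it is disjoint from $U'_i$ for all $i\notin I$.

By Observation~\ref{obs:local}, undoing all $q$ patches turns $W$ into a region $U$ of $T$, and performing step $t+1$ turns $W$ into a region $U'$ of $T_{t+1}$. Their sizes satisfy
\[
|U|\leq |V|+\sum_{i\in I}|U_i|\leq cm
\qquad\text{and}\qquad
|U'|\leq |V'|+\sum_{i\in I}|U'_i|\leq cm .
\]
The patches indexed by $I$ turn the shape of $U$ into the shape of $W$ in at most $m-1$ steps, and one more step gives the shape of $U'$. So the shapes of $U$ and $U'$ form an $m$-patch. Moreover, $U$ is disjoint from all $U_i$ with $i\notin I$, and $T_{t+1}$ arises from $T$ by applying the new patch to $U$ and the old patches to these $U_i$.

If $m<s$, this shows that $t+1$ is scattered. Hence $m\geq s$. Let $T^*$ arise from $T$ by applying only the new patch. Then $d(T^*,T_{t+1})\leq\sum_{i\notin I}m_i=t+1-m$. Therefore $d(T^*,T')\leq k-m$, and (i) holds.
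\end{proof}

In case (ii) there may be many small patches. We join them into a few connected ones by walking around the final tree.

\begin{lemma}\label{lem:batches}
Let $s\geq1$ be an integer and put $\gamma=2c^2$. If $d(T,T')\leq k$, then $T$ can be turned into $T'$ by a sequence of at most $(2|T'|+k)/s+1$ patches $(P_j,Q_j)$ such that
\[
|P_j|,\ |Q_j|,\ d(P_j,Q_j)\ \leq\ \gamma s\quad\text{for all $j$,}\qquad\text{and}\qquad \sum_j d(P_j,Q_j)\leq k .
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dichotomy} to a shortest derivation. As long as (i) holds, append the resulting $m$-patch to the sequence and continue with a shortest derivation from $T^*$ to $T'$. Let $k'$ be the sum of the values $m$ obtained in this way. There are at most $k'/s$ of these patches. Each needs at most $cs$ steps, and its patterns have size at most $c^2s$.

We end with a tree $T^{(0)}$ for which (ii) holds. So $T'$ arises from $T^{(0)}$ by applying $m_i$-patches to pairwise disjoint regions, where $m_i<s$ and $\sum_i m_i\leq k-k'$. Call these the \emph{small} patches, and let $U'_i$ be the region of $T'$ created by the $i$th one.

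Let $x_1,\dots,x_p$ be a depth-first walk around $T'$. It visits every node, consecutive nodes are adjacent, and $p\leq2|T'|$. Assign the $i$th small patch to the first position $t$ with $x_t\in U'_i$. Each position receives at most one patch. Give a position weight $1+m_i$ if it receives the $i$th patch, and weight $1$ if it receives none. Every weight is at most $s$, and the total weight is at most $2|T'|+k-k'$. Cut the walk into consecutive segments, closing a segment as soon as its weight reaches $s$. Each segment has weight less than $2s$, and there are at most $(2|T'|+k-k')/s+1$ segments.

Let $T^{(j)}$ arise from $T^{(0)}$ by applying the small patches assigned to the first $j$ segments. The last of these trees is $T'$. Let $W_j$ consist of the nodes visited in segment $j$ and the regions $U'_i$ of the patches assigned to that segment. This is a region of $T'$. It is disjoint from $U'_i$ whenever patch $i$ is assigned to a later segment, because the walk has not yet entered $U'_i$ and the created regions are pairwise disjoint. By Observation~\ref{obs:local}(a), $W_j$ is therefore also a region of $T^{(j)}$.

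Undoing the patches of segment $j$ turns $W_j$ into a region of $T^{(j-1)}$. By Observation~\ref{obs:local}(b), one patch applied to this region turns $T^{(j-1)}$ into $T^{(j)}$. The number of steps it needs is at most the weight of the segment. Each of its patterns has size at most $c$ times this weight, hence at most $2cs\leq\gamma s$. Append these patches to the sequence, one for each segment. Together they need at most $\sum_i m_i\leq k-k'$ steps, and the total number of patches is at most $(2|T'|+k)/s+1$.
\end{proof}

\subsection{Checking all batches in one pass}\label{sec:stream}

Suppose that we have $b$ patches $(P_j,Q_j)$ and offsets $o_j$ at which to apply them. Writing down all intermediate trees would take too many bits. We instead describe a deterministic machine, the \emph{pipeline}, that never stores any of them.

The pipeline has read-only access to $w(T)$ and $w(T')$. It also has $2b$ read-only \emph{patch tapes} with $\lambda$ cells each. We say that the tapes \emph{hold} the patches if the $j$th pair of tapes contains $w(P_j)$ and $w(Q_j)$, each padded with one or more blanks. The only way to access a patch tape is to read its next cell, which advances the head. So no cell is read twice. Put $M=|T|+|T'|+b\lambda$.

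The pipeline has one \emph{stage} for each patch. Stage $j$ receives an input stream, terminated by an end marker, and produces an output stream as follows.
\begin{enumerate}
\item Copy $o_j$ symbols from the input to the output.
\item Read the tape of $P_j$ up to and including the next hole or blank. For each symbol of $\Sigma$ read, take one symbol from the input, and reject if the two differ.
\item Read the tape of $Q_j$ up to and including the next hole or blank. Output each symbol of $\Sigma$ read.
\item If line 2 stopped at a hole, copy the word of one subtree from the input to the output, and return to line 2. The end of the subtree is found with the counter $h$ from Section~\ref{sec:prelim}.
\item Copy the rest of the input, including the end marker.
\end{enumerate}
A stage also rejects if it receives the end marker before line 5, runs off a tape, or needs a counter value above $M$. For example, the stage for the first rotation rule copies a prefix, replaces $\inn\inn$ by $\inn$, copies a subtree, inserts $\inn$, and then copies everything else.

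The input of stage $1$ is $w(T)$, and the input of stage $j+1$ is the output of stage $j$. The stages run on demand. When stage $j+1$ needs a symbol, it pauses and stage $j$ runs until it has produced one. The output of stage $b$ is requested symbol by symbol and compared with $w(T')$. The pipeline accepts if this output is $w(T')$ followed by the end marker, and rejects if there is a mismatch or any stage rejects.

A \emph{configuration} consists of the positions in $w(T)$ and $w(T')$, the index of the active stage, and the local state of every stage. A local state consists of a program location, $O(1)$ symbols, the number of symbols still to be copied in line 1, the counter $h$, and two head positions. The contents of the tapes are not part of the configuration. Each choice of offsets $o_1,\dots,o_b\in\{0,\dots,M\}$ determines an \emph{initial} configuration.

\begin{lemma}\label{lem:pipeline}
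A configuration can be written with $O(b\log M)$ bits. Suppose that the tapes hold the patches $(P_j,Q_j)$. Then the pipeline accepts from the initial configuration for $o_1,\dots,o_b$ if and only if the patches can be applied in order at these offsets and turn $T$ into $T'$. In that case it accepts within $O(bM)$ moves.
\end{lemma}
\begin{proof}
The first claim follows from the description of a configuration. For the second, consider one stage with patch $(P,Q)$ and offset $o$, and suppose that its input is the word of a tree $A$. Write
\[
w(P)=u_0\,\hole\, u_1\cdots\hole\, u_r\qquad\text{and}\qquad w(Q)=v_0\,\hole\, v_1\cdots\hole\, v_r,
\]
where the $u_i$ and $v_i$ are words over $\Sigma$. If the stage finishes without rejecting, then lines 2--4 have consumed a factor
\[
u_0\,w(S_1)\,u_1\cdots w(S_r)\,u_r=w(P[S_1,\dots,S_r])
\]
for some subtrees $S_1,\dots,S_r$ of $A$. This factor begins at the node of offset $o$. No tree word is a proper prefix of another, so it is the word of the subtree at that node. Hence the patch applies at offset $o$. The stage outputs $w(A)$ with this factor replaced by $v_0\,w(S_1)\,v_1\cdots w(S_r)\,v_r$, which is the word of the patched tree. Conversely, if the patch applies at offset $o$, then $w(A)$ has such a factor there and every comparison succeeds. The counter $h$ never exceeds $|A|$, so the stage finishes provided that $|A|\leq M$.

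Each patch adds at most $\lambda$ nodes, so every intermediate tree has size at most $M$. If the patches turn $T$ into $T'$, induction on $j$ now shows that stage $j$ outputs the word of the $j$th intermediate tree, and the pipeline accepts. Each stage makes $O(M)$ moves.

Suppose instead that the pipeline accepts. A stage outputs the end marker only after receiving it, so all stages have finished without rejecting. Induction on $j$ shows that patch $j$ applies at offset $o_j$ and that stage $j$ outputs the word of the resulting tree. The last of these words is $w(T')$.
\end{proof}

\subsection{Reducing to sparse constraint satisfaction}\label{sec:csp}

\runin{High-level intuition.} Picture the $b$ pairs of patch tapes as the rows of a table. Whether a patch can be carried out in few steps depends only on its own row. Whether the patches fit together depends on the whole table, but the pipeline checks this while sweeping the table from left to right. Its heads move at different speeds, so the head positions at a few checkpoints cut the table into ragged columns. Once the configurations at the checkpoints are fixed, each column can be checked on its own. Every cell is then examined by one row and at most one column.

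\smallskip
We use the parameters
\[
N=|T|+|T'|+k,\qquad s=\lceil N^{2/3}\rceil,\qquad b=\lfloor 2N/s\rfloor+1,\qquad \lambda=\Delta\gamma s+2 .
\]
Then $b=O(N^{1/3})$, $bs=\Theta(N)$ and $M=O(N)$. Let $\tau=O(bM)$ be the bound on the number of moves in Lemma~\ref{lem:pipeline}.

A \emph{plan} consists of integers $k_1,\dots,k_b\in\{0,\dots,\gamma s\}$ with sum at most $k$, and configurations $C_0,\dots,C_b$ of the pipeline, subject to two conditions.
\begin{itemize}
\item $C_0$ is initial and $C_b$ is accepting.
\item From $C_{i-1}$ to $C_i$ no head of a patch tape moves backwards, and these heads advance by at most $2\lambda$ cells in total.
\end{itemize}
The $i$th \emph{column} of the plan is the set of cells of the patch tapes that, according to the head positions, have been read in $C_i$ but not in $C_{i-1}$. The columns are pairwise disjoint.

For each plan $\pi$ we define a CSP instance $\Phi_\pi$. It has a constant number of variables for each cell of a patch tape, which encode the symbol in that cell. It also has a string $z_j$ of $2\kappa\gamma s$ variables for each $j\in\{1,\dots,b\}$. There are $2b$ constraints.
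\begin{description}
\item[Row constraint $j$.] The $j$th pair of tapes holds a patch $(P_j,Q_j)$, and on input $P_j$ and $z_j$ the decoder of Lemma~\ref{lem:encoding} outputs a derivation from $P_j$ to $Q_j$ of length at most $k_j$. The scope consists of $z_j$ and the variables of these two tapes.
\item[Column constraint $i$.] Started in $C_{i-1}$, the pipeline reaches $C_i$ within $\tau$ moves, and reads no cell of a patch tape outside column $i$ on the way. The scope consists of the variables of column $i$.
\end{description}
The trees $T,T'$ and the plan are constants in these predicates, so they contribute no variables. A constraint with empty scope is evaluated directly.

\begin{lemma}\label{lem:correct}
We have $d(T,T')\leq k$ if and only if $\Phi_\pi$ is satisfiable for some plan $\pi$. A satisfying assignment yields a derivation of length at most $k$ in time $N^{O(1)}$.
\end{lemma}
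\begin{proof}
Suppose that $\Phi_\pi$ is satisfied. By the row constraints, the tapes hold patches with $d(P_j,Q_j)\leq k_j$. The runs given by the column constraints join into an accepting run from $C_0$ on these tapes. By Lemma~\ref{lem:pipeline}, the patches turn $T$ into $T'$ when applied at the offsets stored in $C_0$. Replacing each patch by its decoded derivation gives a derivation of length at most $\sum_j k_j\leq k$.

Conversely, suppose that $d(T,T')\leq k$. Lemma~\ref{lem:batches} gives a sequence of at most $b$ patches. Extend it to exactly $b$ patches by repeatedly replacing the root by a node with the same label, which needs no steps. Put $k_j=d(P_j,Q_j)$. All patterns have words of length at most $\Delta\gamma s+1<\lambda$, so we can write the patches on the tapes. Since $|P_j|+k_j\leq2\gamma s$, Lemma~\ref{lem:encoding} provides strings $z_j$ that satisfy the row constraints.

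Let $C_0$ be the initial configuration for the offsets of these patches. By Lemma~\ref{lem:pipeline}, the pipeline reaches an accepting configuration $C_b$ within $\tau$ moves. For $0<i<b$, let $C_i$ be the configuration just after the run has read $2\lambda i$ cells of the patch tapes in total. If the run reads fewer cells, put $C_i=C_b$. There are only $2\lambda b$ cells, so at most $2\lambda$ are read between any two consecutive checkpoints. We have thus defined a plan, and all its column constraints hold.
\end{proof}

The resulting algorithm is shown in Figure~\ref{fig:rewrite}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item If $N$ is below a suitable constant, try all derivations of length at most $k$.
\item Otherwise enumerate all plans $\pi$, and decide each $\Phi_\pi$ by Theorem~\ref{thm:csp}.
\item If some $\Phi_\pi$ is satisfiable, find a satisfying assignment and return the derivation of Lemma~\ref{lem:correct}. If none is, report that $d(T,T')>k$.
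\end{enumerate}
\end{minipage}}
\caption{\textsc{Algorithm Rewrite}, on input $(T,T',k)$.}
\label{fig:rewrite}
\end{figure}

\begin{theorem}\label{thm:general}
Fix a finite set of rules. Given trees $T,T'$ and an integer $k\geq0$, \textsc{Algorithm Rewrite} finds a derivation of length at most $k$ from $T$ to $T'$, or correctly reports that there is none. It is deterministic and uses time $2^{O(N/\sqrt{\log N})}$ and space $N^{O(1)}$, where $N=|T|+|T'|+k$.
\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem:correct}. By Lemma~\ref{lem:pipeline}, a plan can be written with $O(b^2\log N)=O(N^{2/3}\log N)$ bits. So all plans can be enumerated in time $2^{O(N^{2/3}\log N)}$ and polynomial space.

Each $\Phi_\pi$ has $\nu=\Theta(bs)=\Theta(N)$ variables. Every variable lies in one row constraint and at most one column constraint, so the sizes of the scopes sum to at most $2\nu$. Every scope has size $O(s)=O(N^{2/3})$, which is at most $\nu^{9/10}$ once $N$ exceeds a constant. A row constraint is evaluated by parsing two words and running the decoder. A column constraint is evaluated by simulating at most $\tau$ moves. Both take time $N^{O(1)}$. Hence Theorem~\ref{thm:csp} applies, and the total time is
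\[
2^{O(N^{2/3}\log N)}\cdot 2^{O(N/\sqrt{\log N})}=2^{O(N/\sqrt{\log N})}.
\]
The instances are solved one at a time, so the space is polynomial.
\end{proof}

\section{Rotation distance}\label{sec:rotation}

Let $T$ and $T'$ be binary trees with $n\geq1$ internal nodes, and let $d$ denote rotation distance. Since $d(T,T')\leq2n-2$ \cite{CW82}, Theorem~\ref{thm:general} already gives the running time $2^{O(n/\sqrt{\log n})}$. To replace $n$ by the distance, we use the decomposition that underlies the kernels of \cite{CS09,Lucas10}.

Number the leaves of each tree from left to right. The \emph{cluster} of an internal node other than the root is the interval of leaves below it. The $n-1$ clusters of a tree correspond to the diagonals of its dual triangulation. Sleator, Tarjan and Thurston proved that a shortest flip sequence never flips a diagonal shared by its two endpoints. For trees this has the following form.

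\begin{lemma}[{\cite[Lemma 3]{STT88}}]\label{lem:common}
Suppose that $T$ and $T'$ share a cluster. Let $A$ and $A'$ be their subtrees on this cluster, and let $B$ and $B'$ arise from $T$ and $T'$ by replacing these subtrees by leaves. Then $d(T,T')=d(A,A')+d(B,B')$.
\end{lemma}

Rotation sequences for $(A,A')$ and $(B,B')$ can be performed one after the other in $T$. This leads to the algorithm in Figure~\ref{fig:rotation}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\linewidth}
\begin{enumerate}
\item Cut $T$ and $T'$ at all shared clusters, as in Lemma~\ref{lem:common}. Let $(T_i,T'_i)$ be the resulting pairs, and let $n_i$ be the number of internal nodes of $T_i$.
\item For each pair with $n_i\geq2$, run \textsc{Algorithm Rewrite} with the rotation rules and the bounds $0,1,\dots,2n_i-2$, stopping at the first success.
\item Return the concatenation of the sequences found.
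\end{enumerate}
\end{minipage}}
\caption{\textsc{Algorithm Rotation}, on input $(T,T')$.}
\label{fig:rotation}
\end{figure}

\begin{theorem}\label{thm:rotation}
Given two binary trees with $n$ internal nodes at rotation distance $k$, \textsc{Algorithm Rotation} finds a shortest rotation sequence deterministically in time $O(n)+2^{O(k/\sqrt{\log k})}$ and space $O(n)+k^{O(1)}$. The same bounds hold for finding a shortest flip sequence between two triangulations of a convex polygon.
\end{theorem}
\begin{proof}
Correctness follows from Lemma~\ref{lem:common} and Theorem~\ref{thm:general}. Line 1 takes linear time: compute the two endpoints of every cluster by a traversal, and find the shared clusters by radix sort.

The trees $T_i$ and $T'_i$ share no cluster, and a rotation changes exactly one cluster. Hence $d(T_i,T'_i)\geq n_i-1$, and Lemma~\ref{lem:common} gives $\sum_i(n_i-1)\leq k$. So line 2 makes $O(k)$ calls, each with $N=O(k)$, and the bounds follow from Theorem~\ref{thm:general}. Triangulations are converted to their dual trees in linear time.
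\end{proof}

\section{Thompson's group \texorpdfstring{$F$}{F}}\label{sec:thompson}

We recall the description of $F$ by pairs of trees \cite{CFP96}. An element is represented by a pair $(A,B)$ of binary trees with the same number of leaves. An \emph{expansion} gives two children to the $i$th leaf of both trees, for some $i$, and a \emph{contraction} is the reverse operation. Two pairs represent the same element if and only if they are related by expansions and contractions. Each element has a unique \emph{reduced} pair, which admits no contraction. Multiplication is given by $(A,B)(B,C)=(A,C)$.

Fix a finite generating set $\Gamma$. We may assume that it is closed under inverses and does not contain the identity. The \emph{word length} of $g\in F$ is the least number of elements of $\Gamma$ whose product is $g$. For the standard two generators it can be computed efficiently, by a theorem of Fordham \cite{Fordham03}. For arbitrary $\Gamma$, breadth-first search takes time $2^{O(k)}$ on an element of word length $k$, and we know of no earlier subexponential bound.

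\runin{High-level intuition.} Multiplying $(A,B)$ by a generator applies a patch at the root of $B$. Expansions and contractions involve both trees, but they become local if we store $A$ in unary counters below the leaves of $B$. A chain of tokens above the root limits the number of multiplications.

\begin{theorem}\label{thm:thompson}
Fix a finite generating set of $F$. Given the reduced pair of an element $g$ of word length $k$, a shortest word for $g$ can be found deterministically in time $2^{O(k/\sqrt{\log k})}$ and polynomial space.
\end{theorem}
\begin{proof}
Add three symbols $\mathsf{l},\mathsf{u},\mathsf{t}$ of arity $1$ to $\{\inn,\leaf\}$. For a pair $(A,B)$, let $a_i$ be the number of internal nodes of $A$ whose leftmost leaf is the $i$th leaf. These numbers determine $A$, since $w(A)=\inn^{a_1}\leaf\,\inn^{a_2}\leaf\cdots$. Let $E(A,B)$ arise from $B$ by replacing its $i$th leaf by the path $\mathsf{l}\,\mathsf{u}^{a_i}\leaf$, for each $i$. Then $E(A,B)$ determines $(A,B)$. If $A$ has $n$ internal nodes, then $|E(A,B)|=4n+2$. We use three kinds of rules:
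\begin{enumerate}
\item[(1)] $(\mathsf{l}\,\hole,\ \inn\,\mathsf{l}\,\mathsf{u}\,\hole\,\mathsf{l}\,\leaf)$ and its reverse;
\item[(2)] $(\mathsf{t}\,P,\ Q)$ for the reduced pair $(P,Q)$ of each generator, with the leaves of $P$ and $Q$ read as holes;
\item[(3)] $(\mathsf{t}\,\mathsf{l}\,\hole,\ \mathsf{l}\,\hole)$.
\end{enumerate}
No generator is the identity, so $Q$ in (2) is not a single hole and is indeed a pattern.

Consider a step applied to a tree $\mathsf{t}^jE(A,B)$. An expansion at leaf $i$ replaces $a_i$ by the two numbers $a_i+1$ and $0$. So the first rule in (1) performs exactly the expansions. Its reverse applies where leaves $i$ and $i+1$ are siblings in $B$, with $a_i\geq1$ and $a_{i+1}=0$. The condition $a_i\geq1$ says that leaf $i$ is a left child in $A$. Leaf $i+1$ is then the leftmost leaf of its sibling subtree, and $a_{i+1}=0$ says that this subtree is a single leaf. So the reverse rule performs exactly the contractions.

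A rule (2) applies exactly when $j\geq1$ and $B=P[S_1,\dots,S_r]$ for some trees $S_i$. It produces $\mathsf{t}^{j-1}E(A,Q[S_1,\dots,S_r])$. The pair $(B,Q[S_1,\dots,S_r])$ arises from $(P,Q)$ by expansions, so this step multiplies the represented element by the generator. Rule (3) applies when $j\geq1$ and $B$ is a single leaf, and it only decreases $j$.

Let $(A_g,B_g)$ be the reduced pair of $g$, and let $e$ be the largest number of internal nodes in a tree of a generator. We claim that $g$ has word length at most $m$ if and only if
\[
d\bigl(\mathsf{t}^m\,\mathsf{l}\,\leaf,\ E(A_g,B_g)\bigr)\leq(2e+1)m .
\]
The tree $\mathsf{l}\,\leaf$ encodes the identity, and each multiplication removes a symbol $\mathsf{t}$. So any derivation between the two trees expresses $g$ as a product of at most $m$ generators. Conversely, let $g$ be a product of $m'\leq m$ generators. First apply rule (3) $m-m'$ times. Then, for each generator in turn, make at most $e$ expansions so that its rule applies, and apply it. The resulting pair represents $g$, and each of its trees has at most $em$ internal nodes. So at most $em$ contractions turn it into the reduced pair. This takes at most $(2e+1)m$ steps and proves the claim.

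The same argument shows that the number $n$ of internal nodes of $A_g$ is at most $ek$. Run \textsc{Algorithm Rewrite} on the instance above for $m=0,1,2,\dots$ until it succeeds. This happens at $m=k$, and every call has $N=O(k+1)$. The steps of kind (2) in the derivation found spell a shortest word for $g$.
\end{proof}

\section{Future work}\label{sec:future}

Our results are asymptotic. The known crossover points for the algorithms behind Theorem~\ref{thm:csp} are far beyond practical input sizes \cite{Majdoddin26}, so a direct branching algorithm that improves on \cite{LX25} would still be valuable. On the other hand, our reduction costs only a factor $2^{O(k^{2/3}\log k)}$. Any improvement to Theorem~\ref{thm:csp}, down to that level, carries over to rotation distance at once.

Two related problems are not covered by Theorem~\ref{thm:general}. For triangulations of a general point set, whether a flip is allowed depends on which points it involves. A row constraint sees only the shape of a region, and naming its points would bring back the logarithmic factor. For the nearest neighbour interchange distance between leaf-labelled trees, a move may change the order of subtrees, so a stage of the pipeline can no longer work in one pass. It would be interesting to know whether either problem can be solved in time $2^{o(k)}n^{O(1)}$.

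\begin{thebibliography}{99}

\bibitem{Anthropic26}
Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon:2610.00577, October 2026.

\bibitem{CFP96}
J.~W. Cannon, W.~J. Floyd and W.~R. Parry. Introductory notes on Richard Thompson's groups. \emph{L'Enseignement Math\'ematique}, 42:215--256, 1996.

\bibitem{CS09}
S.~Cleary and K.~St.~John. Rotation distance is fixed-parameter tractable. \emph{Information Processing Letters}, 109(16):918--922, 2009.

\bibitem{CW82}
K.~Culik II and D.~Wood. A note on some tree similarity measures. \emph{Information Processing Letters}, 15(1):39--42, 1982.

\bibitem{Dorfer26}
J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.

\bibitem{FLMW21}
Q.~Feng, S.~Li, X.~Meng and J.~Wang. An improved FPT algorithm for the flip distance problem. \emph{Information and Computation}, 281, 2021. arXiv:1910.06185.

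\bibitem{Fordham03}
S.~B. Fordham. Minimal length elements of Thompson's group $F$. \emph{Geometriae Dedicata}, 99:179--220, 2003.

\bibitem{Gaspers26}
S.~Gaspers. A refutation of \#ETH via Ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

\bibitem{HPV77}
J.~Hopcroft, W.~Paul and L.~Valiant. On time versus space. \emph{Journal of the ACM}, 24(2):332--337, 1977.

\bibitem{KSX17}
I.~Kanj, E.~Sedgwick and G.~Xia. Computing the flip distance between triangulations. \emph{Discrete \& Computational Geometry}, 58(2):313--344, 2017.

\bibitem{KKN26}
T.~Koana, S.~Kumabe and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{KPSXZ26}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

\bibitem{LX25}
H.~Li and G.~Xia. An $O(3.82^k)$ time FPT algorithm for convex flip distance. \emph{Discrete \& Computational Geometry}, 73(3):702--718, 2025.

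\bibitem{Lucas10}
J.~M. Lucas. An improved kernel size for rotation distance in binary trees. \emph{Information Processing Letters}, 110(12--13):481--484, 2010.

\bibitem{Majdoddin26}
R.~Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622, 2026.

\bibitem{OpenAI26}
OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{https://github.com/openai/math}, October 2026.

\bibitem{Pournin14}
L.~Pournin. The diameter of associahedra. \emph{Advances in Mathematics}, 259:13--42, 2014.

\bibitem{Flip26}
Simpler and faster fixed-parameter tractability for the triangulation flip distance. Preprint, arXiv:2612.31649.

\bibitem{STT88}
D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{Journal of the American Mathematical Society}, 1(3):647--681, 1988.

\bibitem{STT92}
D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston. Short encodings of evolving structures. \emph{SIAM Journal on Discrete Mathematics}, 5(3):428--450, 1992.

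\bibitem{SS26}
C.~Strassle and B.~Subercaseaux. Simulating nondeterministic Turing machines in subexponential deterministic time. arXiv:2611.11832, 2026.

\bibitem{Ordering26}
Subexponential algorithms for vertex-ordering problems. Preprint, arXiv:2612.48266.

\end{thebibliography}

\end{document}
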